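\documentclass[11pt, leqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\pr}{pr}
\newcommand{\mF}{{\mathbb F}}
\newcommand{\mP}{{\mathbb P}}
\newcommand{\mQ}{{\mathbb Q}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Period domains and unions of Deligne-Lusztig varieties]{Period domains over finite fields and unions of Deligne-Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Fix a prime $p$ and an algebraic closure $\mF$ of $\mF_p$. We compare two kinds of subvarieties of flag varieties over $\mF$. They will be allowed to come from unrelated groups, so we keep their notation apart. A group is called simple if it is almost simple over its finite ground field.

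Let $H_0$ be a connected reductive group over $\mF_{q_1}\subset\mF$, with base change $H$, Frobenius $F$, Weyl group $W$ and set of simple reflections $S$. For $J\subset S$ let $X_J$ be the variety of parabolic subgroups of type $J$. The {\it classical} Deligne-Lusztig variety $X(w)\subset X_\emptyset$ consists of the Borel subgroups in relative position $w$ to their image under $F$, cf. \cite{DL}. It has two analogues in $X_J$. The {\it coarse} DL-varieties are obtained by prescribing the relative position of $P$ and $FP$. The {\it fine} DL-varieties of Lusztig and B\'edard are the images $X_J(w)$ of the $X(w)$ with $w$ shortest in $W_Jw$. They form a partition of $X_J$ which refines the coarse one. By a {\it DL-set} we mean a locally closed subset of some $X_J$ which is a union of fine DL-varieties. All the varieties just mentioned, and their closures, are DL-sets.

Next, let $G_0$ be an adjoint group over $\mF_q\subset \mF$, with base change $G$. Let $\Delta$ be the set of simple roots of $G$ for a rational Borel pair, and let $\nu$ be a dominant cocharacter which is non-trivial on every simple factor of $G_0$. The {\it period domain} $Y=Y(G_0,\nu)$ is the open set of semi-stable points in $\F=G/P_\nu$, cf. \cite{DOR}; we recall its description in \S 4. It depends only on the ray through $\nu$, and it is the product of the period domains of the simple factors. The basic example is the {\it Drinfeld space} $\Omega^n_{\mF_q}$, the complement in $\mP^{n-1}$ of the rational hyperplanes.

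We call two varieties {\it universally homeomorphic}, and write $\sim$, if their perfections are isomorphic over $\mF$. Orlik and Rapoport proved that for a simple group $G_0$, a period domain of $G_0$ is universally homeomorphic to a classical DL-variety of the same group only if it is a Drinfeld space, and $w$ is then a Coxeter element, cf. \cite{OR}, Thm. 1.1. Their proof uses that $H^i_c(X(w))$ vanishes below the dimension. This fails for coarse DL-varieties and for DL-sets, and there are indeed further coincidences. In this paper we determine all period domains which are universally homeomorphic to a DL-set of any group.

For an $F$-orbit $o\subset\Delta$ let $\omega_o$ be the sum of the fundamental weights attached to the elements of $o$. Let $o(\alpha)$ be the orbit of $\alpha$. Put $\Theta=\{\alpha\in\Delta\mid\langle\alpha,\nu\rangle>0\}$, and call $\alpha\in\Theta$ {\it critical} if
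\begin{equation}\label{crit}
\langle\alpha,\nu\rangle\geq\langle\omega_{o(\alpha)},\nu\rangle\ .
\end{equation}
Suppose that $G_0$ is simple. We say that $\nu$ is of {\it Drinfeld type} if the inequality (\ref{crit}) is strict for some $\alpha$. We say that $\nu$ is of {\it minute type} if it is a positive multiple of an integral coweight $\mu$ with $\langle\omega_o,\mu\rangle\leq1$ for all $o$. Such $\mu$ are the minute coweights of G\"ortz, He and Nie \cite{GHN}. Both conditions are made explicit in Proposition \ref{roots}. Our main results are the following two theorems.

\begin{thm}\label{simple}
Let $G_0$ be simple. The following are equivalent.

{\rm (i)} $Y$ is a union of fine DL-varieties of $\F$.

{\rm (ii)} $Y$ is universally homeomorphic to a DL-set of some simple group over some finite field.

{\rm (iii)} $\nu$ is of minute type.
\end{thm}

\begin{thm}\label{general}
Let $G_0$ be arbitrary, and let $H_0$ range over all connected reductive groups over finite subfields of $\mF$.

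{\rm (a)} $Y$ is universally homeomorphic to a DL-set if and only if on each simple factor $\nu$ is of minute type or of Drinfeld type.

{\rm (b)} $Y$ is universally homeomorphic to a coarse DL-variety if and only if on each simple factor $\nu$ is of Drinfeld type.

{\rm (c)} $Y$ is universally homeomorphic to a fine DL-variety if and only if it is a product of Drinfeld spaces. A classical DL-variety $X(w)$ of $H_0$ is universally homeomorphic to a period domain if and only if $w$ is a Coxeter element and $H_{0,\rm ad}$ is a product of Weil restrictions of groups $\PGL_n$.
\end{thm}

The theorem of Orlik and Rapoport is the case of (c) in which $H_0=G_0$ is simple and $J=\emptyset$. No equivariance is assumed in any of the statements. In (a) we classify the period domains; we do not list all DL-sets universally homeomorphic to a given one.

The three cases are different. The complement in $\mP^3$ of the rational isotropic lines is a period domain of ${\rm PSp}_4$ and a union of two fine DL-varieties, but it is not universally homeomorphic to a coarse one. For $\PGL_3$ and $\nu=(3,-1,-2)$ we get $\Omega^3_{\mF_q}\times\mP^1$, which occurs in (b) but not in (c). For $\PGL_4$ and $\nu=(2,0,-1,-1)$ we get a period domain which is not universally homeomorphic to any DL-set.

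As in \cite{OR}, the proof opposes a vanishing statement to a non-vanishing statement, but ours concern cup products. Cohomology has coefficients in $\Lambda=\overline{\mQ}_\ell$ with $\ell\neq p$, and Tate twists are omitted. All varieties and maps descend to a finite field, so that weights are defined. We write $A^i(X)$ for the part of weight zero of $H^i_c(X)$. For $s\in S\setminus J$ let $\pi_s:X_J\to X_{S\setminus\{s\}}$ be the projection, and let $\cL_s$ be the inverse image of the ample generator of the Picard group. In the same way we have $\rho_\alpha:\F\to\F_\alpha$ and $\cL_\alpha$ for $\alpha\in\Theta$.

\begin{prop}\label{vanishing}
Let $Z\subset X_J$ be a DL-set with $A^i(Z)\neq0$ for some $i>0$. Then for some $s\in S\setminus J$ the class $c_1(\cL_s)$ annihilates a non-zero element of $A^i(Z)$.
\end{prop}

On the side of period domains we deduce the following from Orlik's work \cite{O1}, which contains the first assertion. Let $r$ be the $\mF_q$-rank of $G_0$.

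\begin{prop}\label{nonvanishing}
We have $A^i(Y)=0$ for $i\neq r$, and $A^r(Y)$ is the Steinberg representation of $G_0(\mF_q)$. Multiplication by $\sum b_\alpha c_1(\cL_\alpha)$ is zero on $A^r(Y)$ if $b_\alpha=0$ for all non-critical $\alpha\in\Theta$, and is injective on $A^r(Y)$ otherwise.
\end{prop}

Critical roots are rare, as the next statement shows. Its part (iii) is essentially due to Orlik \cite{O2}, \S 3.

\begin{prop}\label{roots}
Let $G_0=\Res_{\mF_{q'}/\mF_q}G_0'$ with $G_0'$ absolutely simple, and write $\nu=(\nu_1,\ldots,\nu_t)$ accordingly.

{\rm (i)} $\nu$ is of minute type if and only if all roots in $\Theta$ are critical. Up to isomorphism and scaling, this happens exactly in the following cases.

\quad {\rm (M1)} Only one $\nu_i$ is non-trivial, it equals $\omega_1^\vee$, and $G_0'$ is of type $A_m$, ${}^2A_m$, $B_m$, $C_m$, $D_m$ or ${}^2D_m$ (we allow $B_2$, $C_2$, $D_3$, ${}^2D_3$).

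\quad {\rm (M2)} $G_0'=\PGL_n$, and $\nu=\omega_1^\vee+\omega_{n-1}^\vee$ is a sum of two distinct fundamental coweights of $G$, from the same factor or from different ones.

{\rm (ii)} If $\nu$ is not of minute type, there is at most one critical root. If there is one, then $G_0'=\PGL_n$ and the root is an end node.

{\rm (iii)} $\F\setminus Y$ has codimension one if and only if $\nu$ is of Drinfeld type. In this case $G_0'=\PGL_n$, and $Y$ is the product of $\Omega^n_{\mF_{q'}}$ with a flag variety.
\end{prop}

If $\nu_i=(x_1^{[i]}\geq\ldots\geq x_n^{[i]})$ is normalized to have sum zero, then Drinfeld type means that $x_2^{[1]}+\sum_{i>1}x_1^{[i]}<0$, after renumbering and possibly dualizing. In \cite{GHN} minute coweights characterize the cases in which the basic locus of a Shimura variety is naturally a union of classical DL-varieties. Theorem \ref{simple} may be seen as a counterpart over finite fields. We use only the definition from that paper.

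A more precise form of Proposition \ref{vanishing} is proved in \S 2, and two further properties of DL-sets in \S 3. Propositions \ref{nonvanishing} and \ref{roots} are proved in \S 4. Theorem \ref{simple} and part (a) of Theorem \ref{general} follow in \S 5, parts (b) and (c) in \S 6.

\section{A vanishing theorem}

We may assume $H$ semisimple and simply connected. Let $H=\prod H_j$ be the decomposition into simple factors over $\mF_{q_1}$, and correspondingly $S=\coprod S_j$ and $\Gamma=H^F=\prod\Gamma_j$. Fix a rational Borel pair, and let $P_J=L_JU_J$ be the standard parabolic subgroups. Let $K(w)$ be the smallest $F$-stable subset of $S$ with $w\in W_{K(w)}$. We write $o(s)$ for the $F$-orbit of $s$.

The elements of $\C=X(1)$ are the {\it chambers} of the building of $\Gamma$. For $F$-stable $K\subset S$, a {\it residue} $R$ of type $K$ is the set of chambers contained in a rational parabolic subgroup $P_R$ of type $K$. It is a {\it panel} if $K$ is one orbit. Let $T_R\subset X_J$ be the image of the variety of Borel subgroups of $P_R$. This is a flag variety of the Levi quotient of $P_R$. We write $T_K$ if $P_R=P_K$.

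We use the following known facts.

\smallskip
\noindent (F1) The closure of $X_J(w)$ is a DL-set and contains $X_J(1)$. Let $I=I(w)$ be the largest subset of $J$ with $wF(I)w^{-1}=I$. Then $X(w)\to X_I(w)$ is a finite \'etale covering of a coarse DL-variety, and $X_I(w)\to X_J(w)$ is a universal homeomorphism, cf. \cite{Be}, \cite{L2}, \cite{He}.

\smallskip
\noindent (F2) The trivial representation of $\Gamma$ occurs in $H^i_c(X_J(w))$ only for $i=2\ell(w)$. The Steinberg representation does not occur at all if $I(w)\neq\emptyset$. In view of (F1) this is a statement on parabolic DL-varieties, cf. \cite{DM}; for $J=\emptyset$ see \cite{DMR}, \S 3.3.

\smallskip
\noindent (F3) Let $w=s_1\cdots s_d$ be a reduced expression. Let $\bar X$ be the variety of sequences $(B_0,\ldots,B_d)$ of Borel subgroups with $B_d=FB_0$ and with $B_{i-1},B_i$ in relative position $1$ or $s_i$. It is a smooth compactification of $X(w)$, whose boundary is a normal crossings divisor formed by the smooth divisors $D_i=\{B_{i-1}=B_i\}$, cf. \cite{DL}, 9.11. For $v\subset\{1,\ldots,d\}$ put $\bar X_v=\bigcap_{i\notin v}D_i$, so that $\bar X_\emptyset=\C$. The components of $\bar X_v$ correspond to the residues $R$ of type $\bigcup_{i\in v}o(s_i)$. The component attached to $R$ meets $\C$ in $R$ and is mapped into $T_R$, cf. \cite{DMR}, \S 2.3, and \cite{BR}.

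\smallskip
The fine DL-varieties of $L_K$ cover $T_K$, and each lies in the one of $H$ with the same index. Hence
\begin{equation}\label{trace}
X_J(w)\cap T_K=\begin{cases} X^{L_K}_{J\cap K}(w)& \text{if } K(w)\subset K,\\ \emptyset&\text{otherwise.}\end{cases}
\end{equation}
In the first case the set $I(w)$ formed in $L_K$ is $I(w)\cap K$.

\begin{lemma}\label{components}
Put $K=K(w)$ and $I=I(w)$. Then $I\setminus K$ is $F$-stable and commutes with $K$. The variety $X_I(w)$ is a disjoint union of copies of $X^{L_K}_{I\cap K}(w)$, indexed by the residues of type $K\cup I$. In particular, if $X_J(w)$ is irreducible and $J$ contains no $S_j$, then $K=S$.
\end{lemma}

\begin{proof}
We identify simple reflections with simple roots. For $\alpha\in I\setminus K$ the root $wF\alpha$ is simple and congruent to $F\alpha$ modulo the span of $K$. So it equals $F\alpha$, and $F\alpha\in I$. Since $-F\alpha$ is dominant for $W_K$, its stabilizer in $W_K$ is a standard parabolic subgroup. Hence every letter of $w$ fixes $F\alpha$, and the first claim follows. Now $X_I(w)$ maps to the finite set of rational points of $X_{K\cup I}$, with fibres $X^{L_K}_{I\cap K}(w)$.
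\end{proof}

We next choose a basis of the space $\Lambda[\C]$ of functions on $\C$; it comes from the shelling of the building, cf. Bj\"orner \cite{Bj}. Fix a chamber $c_0$. For $c\in\C$ let $D(c)\subset S$ be the right descent set of the relative position of $(c_0,c)$. It is $F$-stable, and every $F$-stable set occurs. Let $f_c$ be the characteristic function of the residue of type $S\setminus D(c)$ through $c$. Let $R_c$ be the residue of type $D(c)$ through $c$. In $R_c$, the chamber $c$ is opposite to the projection of $c_0$. Let $a_c$ be the alternating sum of the chambers in the apartment of $R_c$ through these two, normalized by $a_c(c)=1$.

Apart from $c$, the support of $f_c$ is farther from $c_0$ than $c$, and that of $a_c$ is closer. So the $f_c$ form a basis, and the matrix of the pairings $\langle a_c,f_{c'}\rangle$ is unitriangular. Each residue of type $K$ has exactly one chamber with $D(c)\cap K=\emptyset$. Therefore
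\begin{equation}\label{basis}
\begin{gathered}
\text{the $f_c$ with $D(c)\cap K=\emptyset$ form a basis of the space}\\
\text{of functions which are constant on the residues of type $K$.}
\end{gathered}
\end{equation}

For a residue $R$ let $\St_R$ be the Steinberg representation of $P_R^F$, realized as the functions on $R$ with sum zero on every panel in $R$. For a DL-set $Z\subset X_J$ consider the coinvariants
$$M^i_K(Z)=\big(\St_R\otimes A^i(Z\cap T_R)\big)_{P_R^F}\ .$$
They depend only on the type $K$ of $R$. Since $a_c\in\St_{R_c}$, we obtain maps
$$\phi_c:A^i(Z)\longrightarrow M^i_{D(c)}(Z),\qquad \xi\longmapsto a_c\otimes\xi_{|Z\cap T_{R_c}}\ .$$

\begin{thm}\label{weightzero}
Let $Z\subset X_J$ be a DL-set.

{\rm (i)} The map $(\phi_c):A^i(Z)\to\bigoplus_{c\in\C}M^i_{D(c)}(Z)$ is bijective.

{\rm (ii)} Let $M^i_K(Z)\neq0$. If $K$ meets $S_j$, then $K\setminus J$ meets $S_j$. For every $s\in K\setminus J$, the class $c_1(\cL_s)$ annihilates a non-zero element of $A^i(Z)$.
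\end{thm}

Since $T_\emptyset$ is a point, $M^i_\emptyset(Z)=0$ for $i>0$. So the theorem contains Proposition \ref{vanishing}. The first step below is close to the calculation of $p$-adic \'etale cohomology for ${\rm GL}_n$ by Y.~Wang \cite{Wa}.

\begin{proof}
We consider pairs $(T,R)$ of two kinds. Either $(T,R)=(X_J,\C)$. Or, for some $s\notin J$, $R$ is a residue of type $S\setminus o(s)$ which contains a chamber opposite to $c_0$, and $T$ is the fibre of $\pi_s$ containing the image of $R$. In the second case, a chamber maps into $T$ only if it lies in $R$. Moreover, the sets $D(c)$ for $c\in R$ are exactly the $F$-stable sets containing $s$. Hence (\ref{basis}) remains true for the functions supported on $R$, if we take only the $c\in R$.

Let $j:Z\to X_J$ be the inclusion, and let $A^i_T(Z)$ be the part of weight zero of $H^i_T(X_J,j_!\Lambda)$. We claim that
\begin{equation}\label{local}
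(\phi_c)_{c\in R}:A^i_T(Z)\longrightarrow\bigoplus\nolimits_{c\in R}M^i_{D(c)}(Z)
\end{equation}
is bijective. The map is compatible with the long exact sequences for a closed DL-subset and its complement. So we may assume $Z=X_J(w)$. Put $I=I(w)$ and $d=\ell(w)$.

\smallskip
\noindent{\bf Step 1:} {\it The covering $X(w)$.} Define $A_T^*(X(w))$ with supports in the inverse image of $T$. On $\bar X$, the extension by zero of $\Lambda$ is resolved by the sheaves $\Lambda_{\bar X_v}$. On a smooth connected projective variety, cohomology with supports in a proper closed subset has weights $\geq2$, by duality, and ordinary cohomology has weight zero only in degree zero. So $\bar X_v$ contributes the functions on the set of its components which map into $T$. These are the components whose residue is contained in $R$.

By (\ref{basis}) the resulting complex is a direct sum over $c\in R$. The summand of $c$ is the augmented cochain complex on the subsets of $\{i\mid s_i\notin D(c)\}$. It is acyclic unless this set is empty. Thus $A^*_T(X(w))$ is concentrated in degree $d$, where it is a quotient of $\Lambda[R]$ with basis
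$$\{f_c\mid c\in R,\ K(w)\subset D(c)\}\ .$$
In particular it injects into $A^d(X(w))$. If $K(w)=S$, then $A^d(X(w))$ is the Steinberg representation.

\smallskip
\noindent{\bf Step 2:} {\it The source of {\rm(\ref{local})}.} By (F1), the trace map makes $A^*_T(Z)$ a direct summand of $A^*_T(X(w))$, compatibly with forgetting supports. So $A^*_T(Z)$ is the intersection of $A^d_T(X(w))$ and $A^d(Z)$ inside $A^d(X(w))$. If $I\cap K(w)\neq\emptyset$, then $A^d(Z)=0$ by Lemma \ref{components}, and by Step 1 and (F2) for $L_{K(w)}$. Otherwise $I$ is $F$-stable and the covering is trivial, by the same lemma. Then $A^d(Z)$ consists of the classes of the functions which are constant on residues of type $I$. In both cases $A^*_T(Z)$ has the basis
\begin{equation}\label{index}
\{f_c\mid c\in R,\ K(w)\subset D(c),\ D(c)\cap I=\emptyset\}\ .
\end{equation}

\noindent{\bf Step 3:} {\it The target of {\rm(\ref{local})}.} By (\ref{trace}) and (F2) we have $M^*_K(Z)=0$ unless $K(w)\subset K$ and $K\cap I=\emptyset$. If these conditions hold, then $Z\cap T_K$ is universally homeomorphic to a classical DL-variety of $L_K$. By Step 1 for $L_K$, the space $M^*_K(Z)$ is then one-dimensional, lies in degree $d$, and is identified with $\Lambda$ by $a\otimes f\mapsto\langle a,f\rangle$. So the non-zero summands of the target are indexed as in (\ref{index}), and (\ref{local}) has a unitriangular matrix. This proves the claim, and with it (i).

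\smallskip
If $K\cap S_j$ is a non-empty subset of $J$, then the derived group of $L_{K\cap S_j}$ acts trivially on $T_K$. Its rational points have no coinvariants on the Steinberg representation, so $M_K^*(Z)=0$. Finally let $M^i_K(Z)\neq0$ and $s\in K\setminus J$. By (\ref{local}) the map $A^i_T(Z)\to A^i(Z)$ is non-zero. Its image is annihilated by $c_1(\cL_s)$, because $\cL_s$ is trivial in a neighbourhood of $T$.
\end{proof}

\section{Fibres and units}

We say that a graded space of cohomology is {\it pure} if its part of degree $i$ is pure of weight $i$ for all $i$. By (F2) and the long exact sequences, we have for every DL-set $Z$:
\begin{equation}\label{pure}
H^*_c(Z)^\Gamma\ \text{ is pure and vanishes in odd degrees.}
\end{equation}
If $Z$ is universally homeomorphic to a smooth variety, the same holds for $H^*(Z)^\Gamma$ by duality. We also note that for $F$-stable $K$
\begin{equation}\label{normal}
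\text{the conjugates of $U_K^F$ generate }\prod\nolimits_{S_j\not\subset K}\Gamma_j\ .
\end{equation}
Indeed, $\Gamma_j$ is generated by its relative root groups, since $H_j$ is simply connected. If $S_j\not\subset K$, each of them has a conjugate in $U_K^F$.

\begin{lemma}\label{fibres}
Let $Z\subset X_J$ be an irreducible DL-set, let $J\subset J'$, and let $\pi:Z\to X_{J'}$ be the projection. Put $\Gamma'=\prod_{S_j\not\subset J'}\Gamma_j$. For general $y\in\pi(Z)$, restriction $H^*(Z)\to H^*(\pi^{-1}(y))$ factors through the coinvariants of $\Gamma'$.
\end{lemma}

\begin{proof}
Put $\lambda(h)=h^{-1}F(h)$ and $V=F(U_{J'})$. The point $hP_J$ lies in $X_J(w)$ if and only if $\lambda(h)\in m^{-1}BwBF(m)$ for some $m\in P_J$. This condition is unchanged if $\lambda(h)$ is multiplied on the right by an element of $V\subset F(U_J)$.

Let $y=hP_{J'}$ and $N_h=\lambda^{-1}(\lambda(h)V)$. For $h'\in N_h$ and $m\in P_{J'}$ we have $\lambda(h'm)\in\lambda(hm)V$. So there is a morphism
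$$N_h\times\pi^{-1}(y)\longrightarrow Z,\qquad (h',z)\longmapsto h'h^{-1}z\ .$$
If $\gamma\in\Gamma$, and if $h$ and $\gamma h$ lie in the same connected component of $N_h$, it follows that $\gamma^*\eta$ and $\eta$ agree on $\pi^{-1}(y)$ for all $\eta\in H^*(Z)$. The $N_h$ form a smooth family over $H$ with a section. Hence this condition on $h$ defines an open set $O_\gamma\subset H$, cf. \cite{EGA}, 15.6.5.

Let $K=\bigcap_iF^i(J')$. We claim that the group $N=\{u\in U_K\mid\lambda(u)\in V\}$ is connected; note that $V$ is normal in $U_K$. The group $U_K$ has an $F$-stable central series, each quotient of which is the product of the root groups of one $F$-orbit of roots. Each such orbit contains a root of $V$. In one quotient, the equations for $N$ express each coordinate not belonging to $V$ as a multiple of the $q_1$-th power of the cyclically preceding one. So they define an affine space. By Lang's theorem, $N$ is a successive extension of these groups, which proves the claim.

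Thus $1\in O_\gamma$ for $\gamma\in U_K^F$, and then $\delta\in O_{\delta\gamma\delta^{-1}}$ for all $\delta\in\Gamma$. The inverse image in $H$ of the closure of $\pi(Z)$ is irreducible, and it contains $\Gamma$ by (F1). So its general point lies in all these open sets. We conclude by (\ref{normal}).
\end{proof}

For Coxeter elements, the intersection numbers in the next proof are calculated by Muller \cite{Mu}, \S 3. We need only their signs.

\begin{lemma}\label{units}
Let $H_0$ be simple and $K(w)=S$. Suppose that $X(w)$ carries a non-constant unit $f$. Then $w$ is a Coxeter element. For each $c\in\C$, the vectors of orders of the units $\gamma^*f/f$, $\gamma\in\Gamma$, along the $d=\ell(w)$ boundary components of $\bar X$ through $c$ span $\mQ^d$. In particular these units generate a field of transcendence degree $d$.
\end{lemma}

\begin{proof}
Let $n_i(c)$ be the order of $f$ along the component of $D_i$ through $c$. By (F3), $n_i$ is constant on the residues of type $S\setminus o(s_i)$, and it is constant on $\C$ if the orbit $o(s_i)$ occurs twice in $w$. By (\ref{basis}), the non-constant $n_i$ are therefore linearly independent modulo constants. There is at least one of them. Otherwise $\gamma^*f/f$ would be constant for all $\gamma$, and $f$ would give a non-zero class in $H^1(X(w))^\Gamma$, contrary to (\ref{pure}).

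Suppose that some $n_k$ is constant. As $H_0$ is simple, we may choose $k$ and $i$ such that $n_k$ is constant, $n_i$ is not, and $s_i$ is adjacent to an element of the orbit $o(s_k)\neq o(s_i)$. Let $C_c$ be the component of the curve $\bar X_{\{k\}}$ through $c$. Then
$$0={\rm div}(f)\cdot C_c=\sum\nolimits_m n_m(c)\,(D_m\cdot C_c)\ .$$
The numbers $D_m\cdot C_c$ do not depend on $c$, so linear independence gives $D_i\cdot C_c=0$.

On the other hand, the normal bundle of $D_i$ is the inverse image under $B_i$ of the relative tangent bundle of $X_\emptyset\to X_{\{s_i\}}$. Its class is $\sum_s\langle\alpha_{s_i},\alpha_s^\vee\rangle\cL_s$, where $\alpha_s$ is the simple root of $s$. On $C_c$, the inverse image of $\cL_s$ has degree zero for $s\notin o(s_k)$. It has positive degree for $s\in o(s_k)$, because $\pi_s$ separates the chambers of a panel of this type. Hence $D_i\cdot C_c<0$, a contradiction.

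So no $n_i$ is constant. Then every orbit occurs exactly once in $w$, and the vectors $(n_i(\gamma c)-n_i(c))_i$ span $\mQ^d$. Near $c$ each $\gamma^*f/f$ is a local unit times a monomial in the equations of the $D_i$. Any $d$ of them with linearly independent exponents are algebraically independent.
\end{proof}

\section{Proof of Propositions \ref{nonvanishing} and \ref{roots}}

In this section $B$, $P_I$ and $W$ refer to $G$. For an $F$-stable $I\subset\Delta$ let $\Sigma_I\subset\F$ be the union of the Schubert cells $BvP_\nu/P_\nu$ such that $\langle\omega_o,v\nu\rangle>0$ for all orbits $o\not\subset I$. It is closed, connected and stable under $P_I$. It contains the base point, since all $\langle\omega_o,\nu\rangle$ are positive, and $\Sigma_\Delta=\F$. We recall two results of Orlik \cite{O1}, cf. also \cite{DOR}.

\smallskip
\noindent (P1) $\F\setminus Y$ is the union of the $g\Sigma_I$ with $I\neq\Delta$ and $g\in G^F$.

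\smallskip
\noindent (P2) The extension by zero of $\Lambda_Y$ is resolved by the complex which in degree $a$ is $\bigoplus_I\bigoplus_{g\in G^F/P_I^F}\Lambda_{g\Sigma_I}$. Here $\Delta\setminus I$ consists of $a$ orbits, and the differentials are alternating sums of restriction maps.

\medskip
\noindent{\it Proof of Proposition \ref{nonvanishing}:} From (P2) we get a spectral sequence of $H^*(\F)$-modules with $E_1^{a,b}=\bigoplus_I{\rm Ind}_{P_I^F}^{G^F}H^b(\Sigma_I)$, converging to $H^*_c(Y)$. Since $E_1^{a,b}$ is pure of weight $b$, the term $E_2^{a,b}$ is the part of weight $b$ of $H_c^{a+b}(Y)$. The row $b=0$ is the augmented cochain complex of the building, which gives the first assertion.

All $H^b(\Sigma_I)$ are quotients of $H^b(\F)$, so $E_2^{r,b}=\St\otimes H^b(\Sigma_\emptyset)$. Hence a class in $H^2(\F)$ acts on $A^r(Y)$ as zero or injectively, according as its restriction to $\Sigma_\emptyset$ is zero or not. The Schubert curves are dual to the $\cL_\alpha$. The curve of $\alpha$ lies in $\Sigma_\emptyset$ if and only if $\langle\omega_{o(\alpha)},s_\alpha\nu\rangle>0$, that is, if and only if $\alpha$ is not critical. \qed

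\medskip
\noindent{\it Proof of Proposition \ref{roots}:} Write $\nu=\sum_{\beta\in\Theta}m_\beta\omega_\beta^\vee$ and $\kappa_{\alpha\beta}=\langle\omega_{o(\alpha)},\omega_\beta^\vee\rangle$. All $\kappa_{\alpha\beta}$ are positive, and $\alpha$ is critical if and only if
\begin{equation}\label{kappa}
m_\alpha\geq\sum\nolimits_\beta\kappa_{\alpha\beta}m_\beta\ .
\end{equation}
Suppose that it is. Then $\kappa_{\alpha\alpha}\leq1$, and equality forces $\Theta=\{\alpha\}$. We have $\kappa_{\alpha\alpha}\geq\langle\omega_\alpha,\omega_\alpha^\vee\rangle$, with equality only if $\alpha$ is fixed by the Frobenius of $G_0'$. By the tables in \cite{Bou}, the numbers $\langle\omega_i,\omega_i^\vee\rangle$ are as follows.

\smallskip
{\it Type} $A_{n-1}$: $i(n-i)/n$.

{\it Types} $B_m$, $C_m$: $i$ for $i<m$, and $m/2$ for $i=m$.

{\it Type} $D_m$: $i$ for $i\leq m-2$, and $m/4$ for $i=m-1,m$.

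{\it Exceptional types}: at least $4/3$.

\smallskip
\noindent For an end node of ${}^2A_{n-1}$ we get $\kappa_{\alpha\alpha}=1$. So either we are in case (M1) with $\kappa_{\alpha\alpha}=1$, or $G_0'=\PGL_n$ and $\alpha$ is an end node. In the latter case $\kappa_{\alpha\alpha}=1-1/n$ and all $\kappa_{\alpha\beta}\geq1/n$. If $\beta$ is a second critical root, then (\ref{kappa}) for $\alpha$ and for $\beta$ gives $m_\alpha=m_\beta$, $\kappa_{\alpha\beta}=1/n$ and $\Theta=\{\alpha,\beta\}$. This is (M2). The coweights in (M1) and (M2) are minute by inspection. If $\nu$ is minute, then (\ref{crit}) holds on $\Theta$ because its left side is a positive integer. This proves (i) and (ii).

The Schubert divisors belong to the weights $w_0s_\alpha\nu$ with $\alpha\in\Theta$, and $-w_0$ permutes the $\omega_o$. So by (P1), $\F\setminus Y$ contains a divisor if and only if $\langle\omega_{o(\alpha)},s_\alpha\nu\rangle<0$ for some $\alpha$. This is the definition of Drinfeld type. It forces $\kappa_{\alpha\alpha}<1$, so that $G_0'=\PGL_n$ and $\alpha$ is an end node.

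We now describe $Y$ for any critical end node $\alpha$ of $G_0'=\PGL_n$. After renumbering and dualizing, $\alpha$ is the first simple root of the first factor. Let $V=\mF_{q'}^n$, with base changes $V_1,\ldots,V_t$ to $\mF$. A point of $\F$ consists of a filtration on each $V_i$, with weights $x_1^{[i]}\geq\ldots\geq x_n^{[i]}$. We shift the weights by constants so that $x_1^{[i]}=0$ for $i>1$ and the sum of all weights is zero. Then $\langle\alpha-\omega_{o(\alpha)},\nu\rangle=-x_2^{[1]}$. So $x_1^{[1]}$ is the only positive weight.

Let $E_0\subset V_1$ be the line of this weight, which is the image under $\rho_\alpha$. Let $E_i\subset V_i$ be the step of weights $\geq0$. By (P1), a point is unstable if and only if the weights induced on some subspace $V'\subset V$ have positive sum. This requires $E_0\subset V'_1$. Given this inclusion, all weights on $V/V'$ are $\leq0$. Hence $V'$ destabilizes if and only if
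\begin{equation}\label{destab}
E_0\subset V'_1\quad\text{and}\quad E_i+V'_i\neq V_i\ \text{ for some }i\geq1\ .
\end{equation}
If $\nu$ is of Drinfeld type, then $E_1=E_0$, so that $Y=\rho_\alpha^{-1}(\Omega^n_{\mF_{q'}})$. The fibration $\rho_\alpha$ is trivial over the complement of a hyperplane, and (iii) follows. \qed

\medskip
We call $\nu$ {\it borderline} if there is a critical root but $\nu$ is neither of minute type nor of Drinfeld type. The two propositions of the introduction do not exclude this case, and we need the following information about it.

\begin{lemma}\label{borderline}
Let $\nu$ be borderline, with critical root $\alpha$, and let $\Omega=\Omega^n_{\mF_{q'}}\subset\F_\alpha$.

{\rm (i)} $\rho_\alpha^{-1}(\Omega)\subset Y$, and the map $A^{n-1}(\Omega)=A^{n-1}(\rho_\alpha^{-1}\Omega)\to A^{n-1}(Y)$ is bijective.

{\rm (ii)} There are a non-critical $\beta\in\Theta$ and $G^F$-conjugate irreducible components $C,C'$ of $\F\setminus Y$ with the following properties. We have $\rho_\alpha(C)\neq\F_\alpha$ and $\rho_\beta(C)\neq\F_\beta$, and no component $C''$ satisfies both $\rho_\alpha(C'')=\rho_\alpha(C)$ and $\rho_\beta(C'')=\rho_\beta(C')$.
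\end{lemma}

\begin{proof}
Let $\Sigma'_I\subset\F_\alpha$ be the sets attached to the period domain $\Omega$. By (\ref{destab}) we have $\Sigma_I\subset\rho_\alpha^{-1}(\Sigma_I')$. Restriction gives a map between the complexes (P2), which is bijective on the rows $b=0$. This proves (i).

Now $x_2^{[1]}=0$, so $E_1\neq E_0$. All $E_i$ are non-zero, and some $E_i$ differs from $V_i$. For such an $i$ and a hyperplane $\Pi\subset V$, put $C_{\Pi,i}=\{E_0\subset\Pi_1,\ E_i\subset\Pi_i\}$. This set is irreducible. By (\ref{destab}), there are components of $\F\setminus Y$ with image $\mP(\Pi_1)$ under $\rho_\alpha$, and each is one of the $C_{\Pi,i}$. Let $C=C_{\Pi,i}$ be one of them, and put $C'=C_{\Pi',i}$ for a hyperplane $\Pi'\neq\Pi$. Let $\beta$ be the root for which $\rho_\beta$ is the map to $E_i$. It differs from $\alpha$, so it is not critical. For every $i'$ the set $\rho_\beta(C_{\Pi,i'})$ contains $\{E_i\subset\Pi_i\}$. The latter is not contained in $\rho_\beta(C')=\{E_i\subset\Pi'_i\}$.
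\end{proof}

\section{Proof of Theorems \ref{simple} and \ref{general} {\rm (a)}}

We begin with the existence statements. Let $G_0$ be simple and $\nu$ minute. The number $\langle\omega_o,\nu-v\nu\rangle$ is an integer $\geq0$, and $0<\langle\omega_o,\nu\rangle\leq1$. So $\langle\omega_o,v\nu\rangle$ is positive if and only if this integer vanishes, that is, if and only if $v\in W_{\Delta\setminus o}W_\nu$. Taking $H_0=G_0$ and $X_J=\F$, this says that $\Sigma_{\Delta\setminus o}=T_{\Delta\setminus o}$. By (P1) and (\ref{trace}),
$$Y=\bigcup\nolimits_{K(w)=S}X_J(w)\ .$$
This proves (iii)$\Rightarrow$(i) in Theorem \ref{simple}, and (i)$\Rightarrow$(ii) is trivial.

The space $\Omega^n_{\mF_{q'}}$ is universally homeomorphic to $X(w)$ for every Coxeter element $w$ of $\Res_{\mF_{q'}/\mF_q}\PGL_n$, cf. \cite{OR} and \cite{L1}, 1.10. A flag variety of a split group $M_0$ is a coarse DL-variety of $\Res_{\mF_{q^2}/\mF_q}M_0$: take for $J$ the given type on the first factor and all simple reflections on the second, so that there is only one relative position. Forming products and using Proposition \ref{roots} (iii), we obtain all the ``if'' parts of Theorem \ref{general}.

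Conversely, let $Y\sim Z$ for a DL-set $Z\subset X_J$. We identify $Y$ with $Z$; all maps below are maps of perfections. We discard the factors of $H$ with $S_j\subset J$. Since $Z$ is irreducible, it has a dense stratum $X_J(w)=\prod X_{J\cap S_j}(w_j)$, and $K(w)=S$ by Lemma \ref{components}. The set $Z$ is open in its closure $\bar Z$, and every product decomposition of $H_0$ induces one of $\bar Z$.

\medskip
\noindent{\bf Step 1:} {\it Removing the Drinfeld spaces.} By Proposition \ref{roots} (iii),
\begin{equation}\label{split}
Y=\Omega\times Y',\qquad Y'=\F_0\times\prod\nolimits_iY_i\ .
\end{equation}
Here $\Omega$ is a product of Drinfeld spaces, $\F_0$ is a flag variety, and the $Y_i$ are the period domains of the simple factors which are not of Drinfeld type. The complement of $Y'$ in its flag variety has codimension $\geq2$. So all functions on $Y'$ are constant, and the units of $Y$ generate the function field of $\Omega$.

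By Rosenlicht's lemma, a unit $f$ of $Z$ restricts on the dense stratum to a product $\prod f_j$ of units of the factors. Let $H^u$ be the product of those $H_j$ for which some $f_j$ is non-constant, and let $\bar Z^u$ be the corresponding factor of $\bar Z$. The function field of $\bar Z^u$ contains that of $\Omega$. For $\gamma\in\Gamma_j$, the function $\gamma^*f_j/f_j=\gamma^*f/f$ is a unit of $Z$. By Lemma \ref{units} the field extension is therefore algebraic. It is trivial, because the function field of $\Omega$ is algebraically closed in that of $Y$.

Hence $Y\to\Omega$ and $Z\to\bar Z^u$ have the same general fibres. So $Y'$ is universally homeomorphic to a DL-set of the product of the remaining factors of $H$. In particular,
\begin{equation}\label{point}
\text{if $H_0$ is simple and $\Omega$ is not a point, then $Y'$ is a point.}
\end{equation}
We replace $Y$ by $Y'$, and have to show that all $Y_i$ are of minute type.

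\medskip
\noindent{\bf Step 2:} {\it Maps from $Y$.} Let $\F$ now be the flag variety containing $Y=\F_0\times\prod Y_i$. We include in $\Theta$ the simple roots which index the basis of ${\rm Pic}(\F_0)$, and declare them non-critical. By the K\"unneth formula, the statements of Proposition \ref{nonvanishing} remain true, with $r$ the sum of the ranks $r_i$ of the groups of the $Y_i$. For $\Xi\subset\Theta$ let $\rho_\Xi:\F\to\F_\Xi$ be the projection onto the flag variety whose Picard group is generated by the $\cL_\alpha$ with $\alpha\in\Xi$.

Line bundles and their sections extend from $Y$ to $\F$. So for a map $f$ from $Y$ to a projective variety, the inverse image of an ample bundle is $\sum b_\alpha\cL_\alpha$ with rational $b_\alpha\geq0$. Put $\Theta(f)=\{\alpha\mid b_\alpha>0\}$. Then $f$ factors through $\rho_{\Theta(f)}$. Conversely, $\rho_{\Theta(f)}$ contracts every complete connected subvariety of $Y$ which $f$ contracts.

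The group $\Gamma$ acts on the cone of effective classes of $Y$, and so permutes its extremal rays, which are indexed by $\Theta$. The variety $\F_\Xi$ is the projective spectrum of the ring of sections on $Y$ of any $\sum_{\alpha\in\Xi}b_\alpha\cL_\alpha$ with all $b_\alpha>0$. Therefore the action extends to the perfection of $\F$, and it permutes the projections $\rho_\Xi$. By Proposition \ref{nonvanishing} it preserves the set of critical roots.

By Theorem \ref{weightzero} (i) we may fix $K$ with $M^r_K(Z)\neq0$. Comparing Theorem \ref{weightzero} (ii) with Proposition \ref{nonvanishing}, we see that
\begin{equation}\label{key}
\Theta(\pi_s)\ \text{ consists of critical roots, for all }s\in K\setminus J\ .
\end{equation}

\medskip
\noindent{\bf Step 3:} {\it Every $Y_i$ has a critical root.} Write $H=H'\times H''$, where $H'$ is the product of the $H_j$ for which $S_j$ meets $K$. Correspondingly $\Gamma=\Gamma'\times\Gamma''$ and $\bar Z=\bar Z'\times\bar Z''$. Let $x''\in\bar Z''$ be the base point, and put
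$$Z'=\{z\in\bar Z'\mid(z,x'')\in Z\},\qquad Z^\circ=Z'\times\bar Z''\ .$$
The set $Z$ is open in $\bar Z$, and $x''$ lies in the closure of every stratum of $\bar Z''$. Hence $Z^\circ$ is an open DL-subset of $Z$. All points of $T_K$ have second coordinate $x''$, so $Z^\circ\cap T_K=Z\cap T_K$ and $M^r_K(Z^\circ)=M^r_K(Z)$. By Theorem \ref{weightzero} (i),
\begin{equation}\label{nonzero}
A^r(Z^\circ)\longrightarrow A^r(Z)\ \text{ is non-zero.}
\end{equation}

Let $\pr':Z\to\bar Z'$ be the projection and $\rho=\rho_{\Theta(\pr')}$. For $z\in Z'$, the fibre $\{z\}\times\bar Z''$ of $\pr'$ is complete and irreducible. By Step 2 it is the intersection of $Y$ with a fibre of $\rho$, and being complete it is all of that fibre. In particular $\bar Z''$ is universally homeomorphic to a flag variety. Conversely, a fibre of $\rho$ contained in $Y$ lies in some $\{z\}\times\bar Z''$, and equals it for reasons of dimension. So $Z^\circ$ is the union of the fibres of $\rho$ which are contained in $Y$. Since $\rho$ is a product of projections of the factors of $\F$, we get
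$$Z^\circ=\F_0\times\prod\nolimits_iY_i^\circ$$
with open subsets $Y_i^\circ\subset Y_i$. By (\ref{nonzero}) and the K\"unneth formula, $A^{r_i}(Y_i^\circ)\neq0$. As $r_i>0$, the cohomology $H^*(Y_i^\circ)$ is not pure. On the other hand, $H^*_c(Z^\circ)^{\Gamma'}=H^*_c(Z')^{\Gamma'}\otimes H^*(\bar Z'')$ is pure by (\ref{pure}), and so is $H^*(Z^\circ)^{\Gamma'}$.

Suppose that $Y_i$ has no critical root. Let $J'=J\cup(S\setminus K)$, and let $\pi:Z^\circ\to X_{J'}$ be the projection. By (\ref{key}), $\pi$ is constant on the slices $Y_i^\circ\times\{{\rm point}\}$. A general slice thus lies in a general fibre of $\pi$. By Theorem \ref{weightzero} (ii), $\Gamma'$ is the group of Lemma \ref{fibres}. So the restriction $H^*(Z^\circ)\to H^*(Y_i^\circ)$ to a general slice factors through the coinvariants of $\Gamma'$, and its image is pure. But it is surjective. This is a contradiction.

\medskip
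\noindent{\bf Step 4:} {\it No $Y_i$ is borderline.} Suppose the contrary, and let $\Xi$ be the set of the critical roots of the borderline factors. By a boundary component we mean an irreducible component of $\F\setminus Y$. It is the product of a component for one $Y_i$ with the other factors of $\F$.

By Lemma \ref{borderline} (ii), a critical root $\alpha$ lies in $\Xi$ if and only if there are a non-critical $\beta$ and a boundary component $C$ with $\rho_\alpha(C)\neq\F_\alpha$ and $\rho_\beta(C)\neq\F_\beta$. Indeed, such $\alpha$ and $\beta$ belong to the same factor, which is then not of minute type. So $\Xi$ is $\Gamma$-stable, and $\Gamma$ acts on the product of projective spaces $\F_\Xi$.

Write $H=H^+\times H^-$, where $H^+$ is the product of the $H_j$ with $S_j\subset K$. Let $\Gamma^\pm$ and $\pr^\pm:Z\to\bar Z^\pm$ be the corresponding groups and projections. We prove three claims.

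\smallskip
(A) {\it For $\alpha\in\Xi$, the map $\rho_\alpha$ is invariant under $\Gamma^-$.} Let $\Omega_\Xi\subset\F_\Xi$ be the product of the Drinfeld spaces, of dimension $e$, and let $\Omega'\subset\Omega_\Xi$ be open and dense. The map $A^e(\Omega')\to A^e(\Omega_\Xi)$ is surjective, since $A^e$ vanishes on varieties of dimension $<e$, cf. \cite{De}, 3.3.8. By Lemma \ref{borderline} (i) and the K\"unneth formula, every class in $A^r(Y)$ thus comes from $Y\cap\rho_\Xi^{-1}(\Omega')$. Some class has non-zero restriction to $Z\cap T_K$, by the choice of $K$. So $\rho_\Xi(Z\cap T_K)$ meets every $\Omega'$, and it is dense in $\F_\Xi$. Now $U_K^F$ acts trivially on $T_K$, and hence on $\F_\Xi$. By (\ref{normal}), so does $\Gamma^-$.

\smallskip
(B) {\it For non-critical $\beta$, the map $\rho_\beta$ is invariant under $\Gamma^+$.} Since $(\pr^+,\pr^-)$ is injective, $\Theta=\Theta(\pr^+)\cup\Theta(\pr^-)$. By (\ref{key}) it follows that $\beta\in\Theta(\pr^-)$. The fibre of $\pr^-$ over a point of the dense stratum is a copy of $Z^+=\pr^+(Z)$. All functions on $Z^+$ are constant, as this holds for $Z$. On such a fibre, a tensor product of positive powers of the globally generated bundles $\cL_\alpha$, $\alpha\in\Theta(\pr^-)$, is trivial. So a section of $\cL_\beta$ on the fibre which vanishes at one point vanishes identically, and $\rho_\beta$ is constant on the fibre. These fibres are stable under $\Gamma^+$ and their union is dense.

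\smallskip
(C) {\it Boundary components $C,C'$ with the same class in $H^*(\F)$ are conjugate under $\Gamma$.} Let $m$ be their codimension. The class $\theta=[C]-[C']\in H^{2m}_{\F\setminus Y}(\F)$ comes from $H^{2m-1}(Y)$. Hence $\sum_\gamma\gamma^*\theta$ comes from $H^{2m-1}(Y)^\Gamma$, and it vanishes by (\ref{pure}). Each $\gamma$ is a composition of a universal homeomorphism of smooth varieties with the inverse of another. So $\gamma^*[C]$ is a positive rational multiple of $[\gamma^{-1}C]$, and likewise for $C'$. The classes of the boundary components of codimension $m$ are linearly independent in $H^{2m}_{\F\setminus Y}(\F)$, as one sees near their generic points. Thus the orbits of $C$ and $C'$ coincide.

\smallskip
Now take a borderline factor, and let $\alpha,\beta,C,C'$ be as in Lemma \ref{borderline} (ii), with $C$ and $C'$ multiplied by the other factors of $\F$. They are translates under a connected group, so they have the same class. By (C) we have $C'=\gamma^+\gamma^-C$ with $\gamma^\pm\in\Gamma^\pm$. The boundary component $C''=\gamma^-C$ satisfies $\rho_\alpha(C'')=\rho_\alpha(C)$ by (A), and $\rho_\beta(C'')=\rho_\beta(C')$ by (B). The first equation shows that it belongs to the chosen factor. This contradicts the lemma.

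\medskip
By Steps 3 and 4, all $Y_i$ are of minute type, which proves Theorem \ref{general} (a). If $G_0$ and $H_0$ are simple and $\nu$ is of Drinfeld type, then (\ref{point}) shows that $\rho_\alpha$ is an isomorphism, where $\alpha$ is the critical root. So $\Theta=\{\alpha\}$, and $\nu$ is of minute type as well. This proves (ii)$\Rightarrow$(iii) in Theorem \ref{simple}. \qed

\section{Proof of Theorem \ref{general} {\rm (b)} and {\rm (c)}}

It remains to prove the ``only if'' parts. We write $Y=\Omega\times Y'$ as in (\ref{split}).

Let $Y\sim Z$, where $Z\subset X_J$ is the coarse DL-variety of the double coset $W_JwW_{F(J)}$, with shortest element $w$. Its inverse image $\tilde Z\subset X_\emptyset$ is the union of the $X(v)$ for $v$ in this double coset. It is a flag bundle over $Z$, so $A^*(\tilde Z)=A^*(Z)$. For $s\in J$, multiplication by $c_1(\cL_s)$ is injective on $H^*_c(Z)\subset H^*_c(\tilde Z)$, by the projective bundle formula. By Theorem \ref{weightzero} (ii) for $\tilde Z$, we therefore have $M_K^*(\tilde Z)=0$ if $K$ meets $J$.

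If $K\cap J=\emptyset$, then $w$ is the only element of the double coset which can lie in $W_K$. So $M^*_K(\tilde Z)$ is one-dimensional if $K(w)\subset K$, and is zero otherwise. Let $J^+=\bigcup_iF^i(J)$. Theorem \ref{weightzero} (i) gives
$$\dim A^*(Z)=\sum\nolimits_v q_1^{\ell(v)}\ ,$$
where $v\in W^F$ runs over the elements whose descent set contains $K(w)$ and does not meet $J^+$. The left side is the degree of the Steinberg representation of $G_0(\mF_q)$, a power of $p$. The sum is thus non-empty. It has a unique shortest index, the longest element $w_{K(w)}$ of $W_{K(w)}$. It can be a power of $p$ only if there is no other index. Since $w_0w_{J^+}$ is an index, we get $w_0=w_{K(w)}w_{J^+}$. So every root lies in the span of $K(w)$ or in that of $J^+$. Hence $K(w)$ is a union of some of the $S_j$, and $J^+$ is its complement.

It follows that $Z=X'\times Z''$, where $X'$ is a classical DL-variety and $Z''$ is the coarse DL-variety of relative position $1$, which is projective. By Haastert \cite{Ha}, Satz 2.3, $X'$ is quasi-affine. Since all functions on $Y'$ are constant, $Y'$ is a closed subvariety of a fibre of $Z\to X'$. So $Y'$ is projective. A period domain omits the base point of its flag variety, so there are no factors $Y_i$. This proves (b).

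Now let $Y\sim X_J(w)$, and discard the factors with $S_j\subset J$. Then $K(w)=S$. Since $A^*(Y)\neq0$, we have $I(w)=\emptyset$ by (\ref{index}). Hence $Y\sim X(w)$ is quasi-affine, so that $Y'$ is a point and $Y=\Omega$. The units of $\Omega$ separate points. By Lemma \ref{units}, applied to each simple factor, $w$ is a Coxeter element.

To determine $H_0$ we recover its building from $X(w)$. The idea of using valuations for this is due to R\'emy, Thuillier and Werner \cite{RTW}; see \cite{Mu} for an algebraic approach to automorphisms. Let $d=\ell(w)$. By (F3), the dual complex of the boundary of $\bar X$ is the building. The monomial valuations with respect to this boundary form a closed subspace of the space of real valuations of the function field which are trivial on $\mF$. This subspace is homeomorphic to the cone over the building.

Consider the valuations for which the values of the units of $X(w)$ span a $\mQ$-vector space of dimension $d$. The centre of such a valuation on $\bar X$ lies on $d$ boundary components, and their equations have linearly independent values. So the valuation is monomial. Conversely, by Lemma \ref{units} every monomial valuation with $d$ linearly independent weights has this property. Hence the cone is the closure of a set which depends only on the perfection of $X(w)$. Since $\Omega$ is universally homeomorphic to a Coxeter variety of $G_0$, the buildings of $H_0$ and $G_0$ are homeomorphic.

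At an interior point of a simplex, the top local homology has rank equal to the degree of the Steinberg representation of the corresponding Levi group. This degree strictly increases on passing to a proper face. So the homeomorphism maps simplices to simplices, and the buildings are isomorphic. In particular $W^F$ is a product of symmetric groups. Thus each simple factor of $H_0$ is a Weil restriction of some ${\rm SL}_n$ or of ${\rm SU}_3$. In the second case the Coxeter variety is universally homeomorphic to an open subset of a Hermitian curve. This curve has positive genus and cannot be dominated by the rational variety $\Omega$. This proves (c). \qed

\begin{thebibliography}{DOR}
\bibitem[Be]{Be} R. B\'edard, {\it On the Brauer liftings for modular representations}, J. Algebra {\bf 93} (1985), 332--353.
\bibitem[Bj]{Bj} A. Bj\"orner, {\it Some combinatorial and algebraic properties of Coxeter complexes and Tits buildings}, Adv. Math. {\bf 52} (1984), 173--212.
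\bibitem[BR]{BR} C. Bonnaf\'e, R. Rouquier, {\it On the irreducibility of Deligne-Lusztig varieties}, C. R. Math. Acad. Sci. Paris {\bf 343} (2006), 37--39.
\bibitem[Bou]{Bou} N. Bourbaki, {\it Groupes et alg\`ebres de Lie}, Ch. IV--VI, Hermann, 1968.
\bibitem[DOR]{DOR} J.-F. Dat, S. Orlik, M. Rapoport, {\it Period domains over finite and $p$-adic fields}, Cambridge Tracts in Math. {\bf 183}, 2010.
\bibitem[De]{De} P. Deligne, {\it La conjecture de Weil II}, Publ. Math. IH\'ES {\bf 52} (1980), 137--252.
\bibitem[DL]{DL} P. Deligne, G. Lusztig, {\it Representations of reductive groups over finite fields}, Ann. of Math. {\bf 103} (1976), 103--161.
\bibitem[DM]{DM} F. Digne, J. Michel, {\it Parabolic Deligne-Lusztig varieties}, Adv. Math. {\bf 257} (2014), 136--218.
\bibitem[DMR]{DMR} F. Digne, J. Michel, R. Rouquier, {\it Cohomologie des vari\'et\'es de Deligne-Lusztig}, Adv. Math. {\bf 209} (2007), 749--822.
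\bibitem[EGA]{EGA} A. Grothendieck, {\it \'El\'ements de g\'eom\'etrie alg\'ebrique} IV$_3$, Publ. Math. IH\'ES {\bf 28} (1966).
\bibitem[GHN]{GHN} U. G\"ortz, X. He, S. Nie, {\it Fully Hodge-Newton decomposable Shimura varieties}, Peking Math. J. {\bf 2} (2019), 99--154.
\bibitem[Ha]{Ha} B. Haastert, {\it Die Quasiaffinit\"at der Deligne-Lusztig-Variet\"aten}, J. Algebra {\bf 102} (1986), 186--193.
\bibitem[He]{He} X. He, {\it $G$-stable pieces and partial flag varieties}, Contemp. Math. {\bf 478} (2009), 61--70.
\bibitem[L1]{L1} G. Lusztig, {\it Coxeter orbits and eigenspaces of Frobenius}, Invent. Math. {\bf 38} (1976), 101--159.
\bibitem[L2]{L2} G. Lusztig, {\it Parabolic character sheaves, I}, Moscow Math. J. {\bf 4} (2004), 153--179.
\bibitem[Mu]{Mu} J. Muller, {\it Automorphisms of Coxeter varieties}, arXiv:2612.24286.
\bibitem[O1]{O1} S. Orlik, {\it The cohomology of period domains for reductive groups over finite fields}, Ann. Sci. \'Ecole Norm. Sup. {\bf 34} (2001), 63--77.
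\bibitem[O2]{O2} S. Orlik, {\it The fundamental group of period domains over finite fields}, arXiv:0711.3728.
\bibitem[OR]{OR} S. Orlik, M. Rapoport, {\it Deligne-Lusztig varieties and period domains over finite fields}, J. Algebra {\bf 320} (2008), 1220--1234.
\bibitem[RTW]{RTW} B. R\'emy, A. Thuillier, A. Werner, {\it Automorphisms of Drinfeld half-spaces over a finite field}, Compositio Math. {\bf 149} (2013), 1211--1224.
\bibitem[Wa]{Wa} Y. Wang, {\it Cohomology and geometry of Deligne-Lusztig varieties for ${\rm GL}_n$}, arXiv:2208.02569.
\end{thebibliography}
\end{document}
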